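# Transition groups of context-free graphs: a short proof from the grammar

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Angeli, Matucci, Perego and Rodaro proved that the transition group of finitely many complete context-free inverse graphs has context-free co-word problem. The known proofs rest on the theorem that such graphs have finitely many end-cone types. We give a short proof that starts from the grammar and uses only textbook facts about formal languages. It needs neither end-cones nor pushdown automata. Its key lemma, which inspects one node of a parse tree, also gives self-contained proofs of their torsion theorem and their embedding in the rational group.

## 1. Statements and previous work

Let $A$ be a finite alphabet with an involution $a\mapsto a^{-1}$, extended to words in the usual way. A *complete inverse $A$-graph* is a set $X$ with a transitive right action of $A^*$ in which $a$ and $a^{-1}$ act as inverse permutations. Its edges are $x\xrightarrow{a}xa$. Following [DMPR, Definition 3.2], the graph with root $o$ is *context-free* if
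$$L=\{w\in A^*: ow=o\}$$
is a context-free language.

Let $X_1,\dots,X_k$ be such context-free graphs. Their *transition group* $G$ is the group of permutations of $X_1\sqcup\dots\sqcup X_k$ generated by $A$. The main theorem is the following.

**Theorem A** [DMPR, Theorem 4.11]. *The language $W$ of words representing nontrivial elements of $G$ is context-free.*

We also reprove the other two results about all such groups that are stated as theorems in the introduction of [DMPR].

**Theorem B** [DMPR, Corollary 5.8]. *Every finitely generated torsion subgroup of $G$ is finite.*

**Theorem C** [DMPR, Theorem 7.7; BDPR; J]. *The group $G$ embeds in Thompson's group $V$, and hence in the rational group $\mathcal R$.*

### Known proofs

The *cone theorem* says that $L$ is context-free if and only if the components left after deleting balls about $o$ fall into finitely many isomorphism classes, as labelled graphs with boundary. The geometric condition is due to Muller and Schupp [MS2]. The harder implication, from the language to the geometry, is due to Ceccherini-Silberstein and Woess [CW]. Rodaro [R] extended the theorem to incomplete graphs.

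I know of two routes to Theorem A.

1. The proof in [DMPR] uses the cone theorem to pass from the language to finitely many cones. It then uses the converse, in its deterministic form for incomplete graphs, to obtain deterministic pushdown automata for the cones. Finally it complements deterministic context-free languages and takes cyclic shifts.
2. Jaspars [J] and, independently, Bodart, D'Angeli, Perego and Rodaro [BDPR] proved in 2026 that these transition groups are exactly the finitely generated subgroups of $V$. This is the strongest known result. It implies Theorem A by [LS] and Theorem B by [Rö]. Both papers import the cone theorem.

### What is new

The statements are known; the contribution is the proof. Section 2 proves Theorem A in full without either direction of the cone theorem, deterministic pushdown automata, complementation, or $V$. The new step is Lemma 1, which reads the required languages directly off the given grammar. The co-word problem is then the cyclic closure of a finite union of their quotients by regular languages.

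Sections 3 and 4 derive Theorems B and C from the same lemma. They are not needed for Theorem A. Lemma 3 there also gives a one-paragraph proof of the harder direction of the cone theorem for complete graphs.

Several ideas are borrowed:

- Observation (1) below underlies the triangulations of Muller and Schupp [MS1].
- Rotating a word so that its walk starts at a lowest vertex comes from [DMPR]. Cyclic shifts were used in this way for $V$ in [LS].
- Regularity of geodesics was deduced from the cone theorem in [R]. Our direct proof follows the pattern of Cannon's argument [C].
- Section 4 uses a version of the vertex addresses of [DMPR, §7], and a binary coding like that of [J], which builds on [BMN].

### Textbook facts used

We use the following; see [HU].

- If $L$ is context-free, then $L\setminus\{\varepsilon\}$ has a grammar in Chomsky normal form, with rules $T\to YZ$ and $T\to a$.
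- Context-free languages are closed under finite unions, inverse homomorphisms, and left and right quotients by regular languages.
- If $N$ is context-free, so is $\operatorname{Cyc}(N)=\{vu:uv\in N\}$ (Oshiba, Maslov; see [HU, Exercise 6.4]).
- A language $R$ is regular if it has finitely many residuals $\{w:uw\in R\}$. If $R$ is regular, so is $R^{-1}=\{r^{-1}:r\in R\}$.

## 2. Proof of Theorem A

A word is nontrivial exactly when it moves a vertex of some $X_i$. By closure under union, it suffices to treat one graph $X$.

The *height* of a vertex is $h(x)=d(o,x)$. Put
$$\delta_x(w)=h(xw)-h(x).$$
An edge changes the height by at most one, and every vertex other than $o$ has a descending edge.

Call $w$ an *arch at $x$* if every interior vertex of the walk from $x$ labelled $w$ is at least as high as both endpoints.

**Lemma 1.** *There is a finite family $\mathcal M$ of context-free languages such that, whenever $w$ is an arch at $x$, some $M\in\mathcal M$ satisfies*
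$$w\in M\qquad\text{and}\qquad xM=\{xw\}.$$

*Proof.* Take a grammar in Chomsky normal form for $L\setminus\{\varepsilon\}$ in which each variable $T$ generates a nonempty language $L_T$. Choose $K$ so that each $L_T$ contains a word of length at most $K$. Let $\mathcal M$ consist of the singletons $\{w\}$ with $|w|\le1$ and the languages
$$M(u,T,v)=\{m:umv\in L_T\},\qquad |u|,|v|\le K.$$

Consider a parse tree for the label of a closed walk at $o$. If a node labelled $T$ spans a subwalk from $p$ to $q$, then
$$pL_T=\{q\},\qquad\text{and so}\qquad d(p,q)\le K. \tag{1}$$
Indeed, let $\alpha$ and $\beta$ label the parts before and after the subwalk. For every $t\in L_T$ we have $\alpha t\beta\in L$, so $pt=o\alpha t=o\beta^{-1}=q$.

Now let $w$ be an arch at $x$, ending at $y$. We may assume $|w|\ge2$. Close it up with geodesics from $o$ to $x$ and from $y$ to $o$. In a parse tree for this closed walk, take the node with the smallest span containing the arch. Say it has label $T$ and spans $uwv$, from $p$ to $q$.

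By minimality, the spans of its two children meet at an interior vertex $z$ of the arch. Since $u$ and $v$ run along the geodesics, (1) applied to the two children gives
$$h(p)+|u|=h(x)\le h(z)\le h(p)+K,$$
$$h(q)+|v|=h(y)\le h(z)\le h(q)+K.$$
Thus $|u|,|v|\le K$, so $M=M(u,T,v)$ belongs to $\mathcal M$. It contains $w$. For every $m\in M$, (1) gives $pumv=q$, that is, $xm=y$. ∎

Let $R_x=\{r:\delta_x(r)=|r|\}$ be the set of words that ascend at every step from $x$.

**Lemma 2.** *There are only finitely many languages $R_x$, and they are regular.*

*Proof.* We show that $R_x$ is determined by the subset
$$\tau(x)=\{M\in\mathcal M:\delta_x(m)\le0\text{ for all }m\in M\}$$
of the finite set $\mathcal M$.

Suppose that $\tau(x)=\tau(y)$ and that $r$ is a shortest word in $R_y\setminus R_x$. Then $r\neq\varepsilon$, and its proper prefixes lie in $R_x$. Let $v$ label a descending path from $xr$ of length $\max(\delta_x(r),0)<|r|$. Then $rv$ is an arch at $x$ with $\delta_x(rv)\le0$. By Lemma 1 it lies in a member of $\tau(x)=\tau(y)$. But $\delta_y(rv)\ge|r|-|v|>0$, a contradiction. By symmetry, $R_x=R_y$.

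The residual of $R_x$ by a word $u$ is $R_{xu}$ if $u\in R_x$, and is empty otherwise. So $R_x$ has finitely many residuals. ∎

*Proof of Theorem A.* Consider the triples $(x,M,y)$ with $M\in\mathcal M$, $xM=\{y\}$ and $h(x)=h(y)$. For each, put
$$N(x,M,y)=\{w:\ wr^{-1}\in M\text{ for some }r\in R_y,\text{ with }r\ne\varepsilon\text{ if }y=x\}.$$
This is the right quotient of $M$ by $R_y^{-1}$ or by $R_y^{-1}\setminus\{\varepsilon\}$. By Lemma 2, only finitely many languages arise, and each is context-free. Hence their union $N$ is context-free. It remains to show that
$$W=\operatorname{Cyc}(N).$$

Let $w\in N(x,M,y)$, with witness $r$. Then $xw=yr$. If $r\ne\varepsilon$, this vertex is higher than $x$. If $r=\varepsilon$, it is $y\neq x$. In both cases $w\in W$. Cyclic shifts represent conjugate elements, so $\operatorname{Cyc}(N)\subseteq W$.

Conversely, take a word of $W$. Choose a cyclic shift $w$ of it and a vertex $x$ with $xw\ne x$, making $h(x)$ as small as possible. If $w=uv$, then $vu$ moves $xu$. Therefore the walk from $x$ labelled $w$ never goes below height $h(x)$.

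On a geodesic from $o$ to $xw$, let $y$ be the vertex of height $h(x)$, and let $r\in R_y$ label the part after $y$. Then $wr^{-1}$ is an arch at $x$ ending at $y$. Lemma 1 gives $M\in\mathcal M$ with $wr^{-1}\in M$ and $xM=\{y\}$. If $y=x$, then $r\ne\varepsilon$ because $xw\ne x$. Thus $w\in N(x,M,y)$. ∎

## 3. Proof of Theorem B

Let $H\le G$ be generated by a finite set $B\subseteq A^*$ closed under inversion. We regard $B$ as an alphabet, and also read words over $B$ as words over $A$.

Each orbit of $H$ is a context-free $B$-graph. Indeed, if it contains the vertex $og$ of $X=X_i$, its closed walks there are labelled by $\{s\in B^*:gsg^{-1}\in L\}$.

These orbits fall into finitely many isomorphism classes. Given an orbit in $X$, choose a point $y$ of it and a possibly empty prefix $p$ of a word in $B$ so that $x=yp$ is as low as possible. If $s\in B^*$ fixes $y$, then $p^{-1}sp$ is a closed arch at $x$. So by Lemma 1,
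$$ys=y\iff p^{-1}sp\in\bigcup\{M\in\mathcal M:xM=\{x\}\}.$$
There are finitely many choices of $p$ and of a subfamily of $\mathcal M$. Hence there are finitely many possibilities for the stabiliser of $y$ in $H$, which determines the orbit up to isomorphism.

It follows that $H$ acts faithfully on a finite union of orbits. If $H$ is infinite, some orbit $yH$ is therefore infinite. By Lemma 2 applied to this $B$-graph, the labels of geodesics from $y$ form an infinite, prefix-closed regular language. By the pumping lemma, there are words $u$ and $v\ne\varepsilon$ such that it contains $uv^n$ for all $n\geq 0$. The vertices $yuv^n$ are distinct, so $v$ has infinite order in $H$. ∎

## 4. Proof of Theorem C

Let $\mathfrak C=\{0,1\}^{\omega}$. The group $V$ consists of the homeomorphisms of $\mathfrak C$ given by prefix replacements $\alpha\eta\mapsto\beta\eta$ on the cylinders $\alpha\mathfrak C$ of a finite partition. The group $\mathcal R$ consists of the homeomorphisms computed by finite sequential transducers.

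A transducer can read $\alpha$, write $\beta$ and copy the rest, so $V\le\mathcal R$. Also $V^k$ embeds in $V$, by acting on disjoint cylinders. Since $G$ embeds in the product of the transition groups of the $X_i$, it suffices to treat one graph $X$.

### Types

A word is *upward at $x$* if its walk from $x$ never goes below $h(x)$. Vertices $x,y$ have the same *type*, written $[x]=[y]$, if they have the same upward words, and each such word $w$ satisfies
$$\delta_x(w)=\delta_y(w),\qquad xw=x\iff yw=y.$$

**Lemma 3.** *There are finitely many types.*

*Proof.* For a vertex $x$ and each $M\in\mathcal M$, record which of the statements
$$\delta_x(M)=\{-1\},\qquad \delta_x(M)=\{0\},\qquad xM=\{x\}$$
hold. There are finitely many possible records. Suppose $x$ and $y$ have the same one.

Let all proper prefixes of $w$ be upward at both vertices. We claim that $\delta_x(w)=\delta_y(w)$. By symmetry assume $d=\delta_x(w)\le\delta_y(w)$. If $d=-1$, then $w$ is an arch at $x$, and Lemma 1 gives $\delta_y(w)=-1$. Otherwise $d\ge0$; let $v$ label $d$ descending steps from $xw$. Then $wv$ is an arch at $x$ with $\delta_x(wv)=0$. Lemma 1 gives $\delta_y(wv)=0$, so $\delta_y(w)\le d$, proving the claim.

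By induction on length, $x$ and $y$ have the same upward words, with the same height changes. A closed upward word is an arch, so Lemma 1 and the third statement give $[x]=[y]$. ∎

If $[x]=[y]$ and $u,v$ are upward at $x$, then
$$xu=xv\iff yu=yv,\qquad\text{and}\qquad [xu]=[yu]. \tag{2}$$
For the first assertion, $xu=xv$ holds exactly when $uv^{-1}$ is a closed upward word at $x$. For the second, $w$ is upward at $xu$ exactly when $uw$ is upward at $x$ and $\delta_x(uw')\ge\delta_x(u)$ for all prefixes $w'$ of $w$. Its height change is then $\delta_x(uw)-\delta_x(u)$, and the first assertion decides whether it is closed.

### Addresses

Put two vertices of equal height in the same *block* if an arch joins them. This is an equivalence relation, and by Lemma 1 each block has at most $|\mathcal M|$ vertices. The lower neighbours of a block other than $\{o\}$ all lie in one block, its *parent*. Thus the blocks form a locally finite tree with root $\{o\}$.

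Order words by length and then lexicographically. For a vertex $b$, define two finite sets:

- $P(b)$ contains the least upward word from $b$ to each vertex of its block.
- $Q(b)$ contains the least upward word from $b$ into each child of its block.

By (2), both sets depend only on $[b]$. For $Q(b)$, note that upward words $u,u'$ of height change $1$ end in the same block exactly when $buw=bu'$ for some $w$ upward at $bu$.

Declare $o$ a *base*, and recursively declare $bu$ a base whenever $b$ is a base and $u\in Q(b)$. Each block contains exactly one base. So each vertex $x$ of height $n$ has a unique expression
$$x=b_nv,\qquad b_0=o,\quad b_i=b_{i-1}u_i,\quad u_i\in Q(b_{i-1}),\quad v\in P(b_n).$$

Form a finite directed graph $D$ whose vertices are the types of bases, a source and a sink. It has the following edges:

- $([b],v)$ from the source to $[b]$, for $v\in P(b)$;
- $([b],u)$ from $[bu]$ to $[b]$, for $u\in Q(b)$;
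- one edge $*$ from $[o]$ to the sink.

The *address* of $x$ is the path
$$([b_n],v)\,([b_{n-1}],u_n)\cdots([b_0],u_1)\,*.$$
Reading paths backwards shows that this is a bijection from $X$ to the source-to-sink paths. The sink is reachable from every vertex of $D$.

A letter $a$ changes the address of $x$ in one of three ways.

1. If $h(xa)=n$, write $xa=b_nv'$ with $v'\in P(b_n)$. The first edge becomes $([b_n],v')$.
2. If $h(xa)=n+1$, write $xa=b_nuv'$ with $u\in Q(b_n)$ and $v'\in P(b_nu)$. The first edge becomes $([b_nu],v')([b_n],u)$.
3. If $h(xa)=n-1$, write $xa=b_{n-1}v'$ with $v'\in P(b_{n-1})$. The first two edges become $([b_{n-1}],v')$.

The case is determined by $[b_n]$ and $va$. In each case the equation compares the endpoints of two upward words, at $b_n$ or at $b_{n-1}$. By (2), the replacement therefore depends only on $a$ and the first two edges.

Hence for each two-edge path $\pi$ from the source and each $a\in A$, there is a path $\pi^a$ with the same endpoints such that $a$ acts on addresses by
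$$\pi\rho\longmapsto\pi^a\rho. \tag{3}$$

### Binary coding

At each vertex of $D$ other than the sink, label the $d$ outgoing edges by the complete prefix code $0,10,\dots,1^{d-2}0,1^{d-1}$. Use the empty word if $d=1$. Write $c(\rho)$ for the label of a path, and $c(x)$ for the label of the address of $x$.

Each $\xi\in\mathfrak C$ decodes to a unique path from the source, which stops if it reaches the sink. Thus the cylinders $c(x)\mathfrak C$ are pairwise disjoint, and the finitely many cylinders $c(\pi)\mathfrak C$, for $\pi$ as in (3), partition $\mathfrak C$.

The set $\Omega=\bigsqcup_x c(x)\mathfrak C$ is dense. Indeed, a point $\xi\notin\Omega$ decodes to an infinite path. Since the sink is always reachable, this path meets vertices of out-degree at least two infinitely often. Its initial segments therefore encode arbitrarily long prefixes of $\xi$, and each can be continued to the sink.

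Now $G$ acts faithfully on $\Omega$ by
$$(c(x)\eta)\,g=c(xg)\eta.$$
By (3), the action of $a$ extends to the continuous map of $\mathfrak C$ given by $c(\pi)\eta\mapsto c(\pi^a)\eta$. By density these extensions satisfy every relation of $G$, including $aa^{-1}=1$. They are therefore elements of $V$, and they generate a copy of $G$. ∎
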